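# Real output feedback at the critical degree: the Rosenthal–Sottile conjecture for two inputs

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine exactly when a generic real linear system with two inputs, or two outputs, admits arbitrary pole placement by real static output feedback. With $n$ states, two inputs and $p$ outputs, this happens if and only if $n<2p$, or $n=2p$ and $p+1$ is a power of two. The same condition characterizes generic stabilizability. This proves the Rosenthal–Sottile conjecture for two inputs. We also prove it for three inputs and three outputs. As a by-product, we construct injective phase retrieval frames in $\mathbb C^d$ with $4d-3-\alpha(d-1)$ vectors, where $\alpha$ counts binary ones. This size is optimal in infinitely many new dimensions. No proof uses a computer.

## 1. Introduction

A real *system* with $n$ states, $m$ inputs and $p$ outputs is a triple
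$$(A,B,C)\in\mathbb R^{n\times n}\times\mathbb R^{n\times m}\times\mathbb R^{p\times n}.$$
It is *pole assignable* if every real monic polynomial of degree $n$ equals $\det(sI-A-BFC)$ for some $F\in\mathbb R^{m\times p}$. It is *stabilizable* if some $A+BFC$ has all its eigenvalues in the open left half-plane, or, in discrete time, in the open unit disc. A property is *generic* if it holds outside a proper algebraic subset of the space of systems.

### Previous results

It is a classical problem to decide for which $(m,p,n)$ these properties are generic.

* If $n<mp$, pole assignability is generic (Wang [W]; see also [RSW]).
* If $n>mp$, even stabilizability is not generic (Byrnes and Anderson [BA]).
* If $n=mp$, a generic system has $d(m,p)$ complex feedback laws for each polynomial, counted with multiplicity. Here $d(m,p)$ is the degree of the Grassmannian $\mathrm{Gr}(m,m+p)$. Hence pole assignability is generic when $d(m,p)$ is odd (Brockett and Byrnes [BB]).
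* The number $d(m,p)$ is odd exactly when $\min(m,p)=1$, or $\min(m,p)=2$ and $\max(m,p)+1$ is a power of two (Berstein [Be]).

The remaining case is the subject of the following conjecture.

**Conjecture (Rosenthal and Sottile [RS]).** *If $n=mp$ and $d(m,p)$ is even, then pole assignability is not generic.*

Willems and Hesselink [WH] had proved the case $(2,2)$, where stabilizability also fails to be generic (see [BA]). Rosenthal and Sottile proved the case $(2,4)$ by a Gröbner basis computation. The strongest result I know of is that of Eremenko and Gabrielov [EG1, EG2], who proved the conjecture when $m$ and $p$ are both even. I know of no previously settled case with $m$ or $p$ odd; the smallest such cases are $(2,5)$ and $(3,3)$. For the stabilizability problem see also [E].

### New results

**Theorem A.** *Let $n=mp$, and suppose that one of the following holds:*

1. *$\min(m,p)=2$ and $\max(m,p)+1$ is not a power of two;*
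2. *$m=p=3$;*
3. *$m$ and $p$ are both even.*

*Let $\Omega\subset\mathbb C$ be any open disc with real centre. Then there is a nonempty open set of systems for which $A+BFC$ has an eigenvalue in $\Omega$ for every real $F$.*

Cases 1 and 2 prove the conjecture for $\min(m,p)=2$ and for $(3,3)$. In case 3 the failure of pole assignability is the theorem of [EG2]; we include a short proof of the stronger conclusion above.

**Corollary B.** *Suppose that $\min(m,p)\le2$, or $m=p=3$, or $m$ and $p$ are both even. The following are equivalent:*

* *pole assignability is generic;*
* *stabilizability is generic in continuous time;*
* *stabilizability is generic in discrete time;*
* *either $n<mp$, or $n=mp$ and $d(m,p)$ is odd.*

Both problems are thus completely solved for systems with two inputs or two outputs. We do not prove the conjecture for the remaining pairs, the smallest of which is $(3,4)$.

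The main construction has a second application. Let $\nu(d)$ be the least number of linear functionals on $\mathbb C^d$ whose moduli determine every vector up to a unimodular factor. Let $\alpha(k)$ be the number of ones in the binary expansion of $k$.

It is known that $\nu(d)\le4d-4$ [BH, CEHV], with equality when $d-1$ is a power of two [BCMN, CEHV]. Equality for all $d$ was conjectured in [BCMN]. The only improvements of the upper bound that I know of are Vinzant's $\nu(4)\le11$ [V], shown to be sharp in [HK], and Kim's $\nu(6)\le19$ [Ki].

**Theorem C.** *For every $d\ge2$,*
$$\nu(d)\le4d-3-\alpha(d-1).$$

Consequently $\nu(d)=4d-4$ if and only if $d-1$ is a power of two.

For odd $d>4$ and $\alpha=\alpha(d-1)$, the known lower bounds are $\nu(d)\ge4d-1-2\alpha$ if $\alpha\equiv2\pmod4$, and $\nu(d)\ge4d-2\alpha$ if $\alpha\equiv3\pmod4$ ([HMW, Theorem 6]; see also [WX]). Theorem C therefore gives, for odd $d$,
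$$\nu(d)=4d-5\quad\text{if }\alpha(d-1)=2,\qquad \nu(d)=4d-6\quad\text{if }\alpha(d-1)=3.$$

### Method

The guiding idea is the one Vinzant used in [V]. A linear section of a variety of even degree can have no real points, although a dimension count forces it to have complex points. Having no real points is an open condition, so one certified example suffices.

Vinzant's example was found by random search and certified by computer. We construct such sections of Grassmannians explicitly, and certify them by a sequence of sums of squares. Saving dimensions according to binary digits, by modifying polynomial multiplication, is an idea from the work of Milgram [M] and Lam [L] on nonsingular bilinear maps. Our maps must in addition be determinants, so that they come from linear systems.

## 2. From one matrix to an open set of systems

A *model of type $(m,p,n)$* is a real polynomial matrix $P(s)$ of size $m\times(m+p)$ whose maximal minors have degree at most $n$. For a real $(m+p)\times m$ matrix $K$, put
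$$\Phi_P(K)=\det\big(P(s)K\big)\in\mathbb R[s]_{\le n}.$$
We say that $P$ *omits* a polynomial $\varphi$ if $\Phi_P(K)\notin\mathbb R\varphi$ for every $K$ of rank $m$. In particular, $\Phi_P(K)\ne0$ for all such $K$.

Changing the basis of the column space of $K$ multiplies $\Phi_P(K)$ by a nonzero constant. We may therefore restrict to the compact set of matrices $K$ with orthonormal columns.

The following reduction is in the spirit of [BA].

**Proposition 1.** *Suppose that a model of type $(m,p,n)$ omits $(s-b)^n$ for some $b\in\mathbb R$. Then the conclusion of Theorem A holds for systems with $n$ states, $m$ inputs and $p$ outputs, and also with $m$ and $p$ interchanged.*

*Proof.* Let $P$ be the model and let $\Omega=\{|z-a|<\eta\}$.

There is $\rho>0$ such that every $\Phi_P(K)$ either has degree less than $n$ or has a root with $|s-b|>\rho$. Otherwise we could let $\rho\to0$ and pass to a convergent sequence of matrices $K$. The limit would satisfy $\Phi_P(K)\in\mathbb R(s-b)^n$.

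Multiplying $P$ on the left by a unimodular matrix, we may assume that it is row reduced [Ka, §6.3]. Its row degrees then sum to at most $n$. No row is constant, since a constant row is annihilated by some $K$ of rank $m$. Choose upper bounds $n_1,\dots,n_m\ge1$ for the row degrees with $\sum n_k=n$.

Substitute $s=b+\rho\eta/(z-a)$ and multiply row $k$ by $(z-a)^{n_k}$. This gives a model $Q(z)$ with the same row degree bounds, and
$$\Phi_Q(K)(z)=(z-a)^n\,\Phi_P(K)\Big(b+\frac{\rho\eta}{z-a}\Big).$$
The family $\Phi_Q$ has the following property.

$(\ast)$ For every $K$ of rank $m$, the polynomial is nonzero and has a root in $\Omega$.

By Rouché's theorem, the nonzero polynomials of degree at most $n$ with a root in $\Omega$ form an open set. By compactness, $(\ast)$ is stable under small perturbations of the family.

We may thus assume that the matrix formed by the coefficients of $z^{n_k}$ in row $k$ of $Q$ has rank $m$. After multiplying $Q$ on the right by a constant invertible matrix, this matrix is $[I\ \ 0]$. Write $Q=[Q_1\ \ Q_2]$ accordingly. The observer-form realization [Ka, §6.4] gives a real system with $n$ states, $p$ inputs and $m$ outputs such that
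$$\det(zI-A)=\det Q_1,\qquad C(zI-A)^{-1}B=Q_1^{-1}Q_2.$$

For any system of this size and $K=\binom{K_1}{K_2}$, consider
$$\det\begin{pmatrix}zI-A&BK_2\\-C&K_1\end{pmatrix}
=\det(zI-A)\,\det\big(K_1+C(zI-A)^{-1}BK_2\big).$$
This polynomial has degree at most $n$ and depends continuously on $(A,B,C,K)$. For our realization it equals $\Phi_Q(K)$. So it satisfies $(\ast)$ for all nearby systems. For $K_1=I$ and $K_2=-F$ it equals $\det(zI-A-BFC)$.

Finally, passing to $(A^T,C^T,B^T)$ interchanges inputs and outputs. ∎

## 3. A binary analogue of the Wronskian

Fix integers $D,q\ge1$ and let $V=(\mathbb R[s]_{\le D})^q$. We use $q=1$ for pole placement and $q=2$ for phase retrieval.

A linear operator $X$ on $\mathbb R[s]_{\le D}$ acts on $V$ componentwise. Using the dot product of $q$-tuples, define
$$W_X(u,v)=u\cdot Xv-v\cdot Xu\in\mathbb R[s].$$
For $q=1$ and $X=d/ds$ this is the Wronskian.

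Write $D=2^{a_1}+\dots+2^{a_\alpha}$ with $a_1>\dots>a_\alpha$, so that $\alpha=\alpha(D)$. Put $D_0=0$ and $D_h=2^{a_1}+\dots+2^{a_h}$. Let $\Pi_D$ be the space of real polynomials of degree at most $2D-2$ in which the coefficients of
$$s^{2D_h-1},\qquad 1\le h\le\alpha-1,$$
vanish. These exponents are distinct and at most $2D-3$. Hence
$$\dim\Pi_D=2D-\alpha(D).$$

**Theorem 2.** *There is a linear operator $X$ on $\mathbb R[s]_{\le D}$ such that:*

**(a)** *$W_X(u,v)\in\Pi_D$ for all $u,v\in V$;*

**(b)** *$W_X(u,v)\ne0$ whenever $u,v\in V$ are linearly independent over $\mathbb R$ and linearly dependent over $\mathbb R(s)$.*

When $q=1$, dependence over $\mathbb R(s)$ is automatic.

*Proof.* We construct operators $X_0,X_1,\dots$ that each satisfy (a), and then find a linear combination that satisfies (b).

**Step 1: the operators.** Let $j\ge0$ and $r=2^j$. Every scalar or vector polynomial has a unique expansion
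$$u(s)=\sum_{k=0}^{r-1}s^k\,u_k(s^r).$$
The components $u_k(t)$ depend on $j$, which we suppress. Define
$$E_ju=u_{r-1}.$$
Thus $E_j$ extracts the coefficients whose exponents are congruent to $-1$ modulo $2^j$. The map $E_0$ is the identity, and $E_{j+1}=E_1E_j$.

If $0\le k,k'<r$, then $k+k'\equiv-1\pmod r$ only when $k+k'=r-1$. Hence
$$E_j(u\cdot w)=\sum_{k=0}^{r-1}u_k\cdot w_{r-1-k}.\tag{1}$$

Put
$$\Delta g(t)=\frac{g(t)-g(-t)}{2t},\qquad X_ju=\sum_{k=0}^{r-1}s^{r-1-k}\,(\Delta u_k)(s^r).$$
On monomials, for $0\le k<r$, this reads
$$X_j\,s^{rl+k}=\begin{cases}s^{rl-1-k}&\text{if $l$ is odd},\\ 0&\text{if $l$ is even}.\end{cases}\tag{2}$$
In particular, $X_j$ strictly lowers degrees.

Write $W_j=W_{X_j}$. By (1),
$$E_jW_j(u,v)=\sum_k\big(u_k\cdot\Delta v_k-v_k\cdot\Delta u_k\big)
=\frac1{2t}\sum_k\big(v_k(t)\cdot u_k(-t)-u_k(t)\cdot v_k(-t)\big).\tag{3}$$
This is an even polynomial in $t$. Therefore
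$$E_{j+1}W_j=0.\tag{4}$$

**Step 2: every $W_j$ takes values in $\Pi_D$.** Since $W_j$ is a sum over the $q$ coordinates, it suffices to treat $q=1$.

The map $W_j$ is bilinear and alternating. For distinct $e,e'\le D$ we have
$$\deg W_j(s^e,s^{e'})\le e+e'-1\le2D-2.$$

Now fix $h$ and consider the coefficient of $s^{2D_h-1}$. If $j\le a_h$, then $2D_h-1\equiv-1\pmod{2^{j+1}}$, and the coefficient vanishes by (4).

Suppose $j>a_h$. The largest multiple of $2^{a_h+1}$ not exceeding $D$ is $D_{h-1}$. So in (2) we have $rl\le D_{h-1}$, and $\deg X_ju\le D_{h-1}-1$. Since $D<D_h+2^{a_h}$,
$$\deg W_j(u,v)\le D+D_{h-1}-1<2D_h-1.$$
The coefficient vanishes in this case too.

**Step 3: a descending chain of compact sets.** Fix an inner product on the real vector space $V$. Let $Z_j$ be the set of orthonormal pairs $(u,v)$ such that
$$v(s)=f(s^{2^j})\,u(s)\quad\text{for some }f\in\mathbb R(t).$$
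The set $Z_0$ is compact, because it is defined by the vanishing of the $2\times2$ minors of the $q\times2$ matrix $(u\ \ v)$. To prove (b), it suffices to make $W_X$ nonzero at every point of $Z_0$.

The function $f$ is nonconstant, and $f(s^{2^j})$ is a quotient of two polynomials of degree at most $D$. Choose $J$ with $2^J>D$. Then
$$Z_J=\varnothing.$$

We claim that
$$Z_{j+1}=\{(u,v)\in Z_j:\ E_jW_j(u,v)=0\}.\tag{5}$$
Let $(u,v)\in Z_j$ and $r=2^j$. The monomials $1,s,\dots,s^{r-1}$ form a basis of $\mathbb R(s)$ over $\mathbb R(s^r)$. Hence $v_k=fu_k$ for every $k$, and (3) becomes
$$E_jW_j(u,v)=\frac{f(t)-f(-t)}{2t}\ \sum_k u_k(t)\cdot u_k(-t).$$
At $t=iy$ with $y$ real, the sum on the right equals $\sum_k\|u_k(iy)\|^2$. Since $u\ne0$, the sum is not the zero polynomial. So $E_jW_j(u,v)=0$ exactly when $f$ is even, that is, when $f\in\mathbb R(t^2)$. This proves (5). By induction, every $Z_j$ is compact.

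**Step 4: combining the operators.** We show by descending induction on $j$ that some real linear combination $U_j$ of $W_j,\dots,W_{J-1}$ satisfies
$$E_jU_j(u,v)\ne0\quad\text{for all }(u,v)\in Z_j.$$
For $j=J$ take $U_J=0$; the condition is vacuous.

Given $U_{j+1}$, we claim that $U_j=W_j+\delta U_{j+1}$ works for all sufficiently small $\delta>0$. If not, there are positive $\delta_l\to0$ and points $z_l\in Z_j$ with
$$E_jW_j(z_l)+\delta_l\,E_jU_{j+1}(z_l)=0.\tag{6}$$
We may assume that $z_l\to z\in Z_j$. Passing to the limit in (6) gives $E_jW_j(z)=0$. So $z\in Z_{j+1}$, by (5).

On the other hand, apply $E_1$ to (6), use (4), and divide by $\delta_l$. This gives $E_{j+1}U_{j+1}(z_l)=0$, and hence $E_{j+1}U_{j+1}(z)=0$. That contradicts the choice of $U_{j+1}$.

Finally, $U_0=W_X$ for a linear combination $X$ of $X_0,\dots,X_{J-1}$. It satisfies (b) by construction and (a) by Step 2. ∎

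**Example.** Take $D=3$, $q=1$ and $X=X_0+\delta X_1$ with $0<\delta<1$. In the Plücker coordinates $\pi_{ab}$ of $(u,v)$,
$$W_X=(\pi_{01}+\delta\pi_{03})+\delta(\pi_{02}+\pi_{13})s+\big(\pi_{03}-(1-\delta)\pi_{12}+\delta\pi_{23}\big)s^2+(1-\delta)\pi_{23}s^4 .$$
There is no $s^3$ term. If $W_X=0$, the Plücker relation $\pi_{01}\pi_{23}-\pi_{02}\pi_{13}+\pi_{03}\pi_{12}=0$ becomes $\pi_{02}^2+(1-\delta)\pi_{12}^2=0$. Over $\mathbb R$, all six coordinates then vanish.

## 4. Two inputs

*Proof of Theorem A, case 1.* By the symmetry in Proposition 1, we may assume $m=2$. Apply Theorem 2 with $q=1$ and $D=p+1$, and set
$$P(s)=\begin{pmatrix}1&s&\cdots&s^{D}\\ X(1)&X(s)&\cdots&X(s^{D})\end{pmatrix}.$$
If the columns of $K$ are the coefficient vectors of $u$ and $v$, then $\Phi_P(K)=W_X(u,v)$. By Theorem 2(a), $P$ is a model of type $(2,p,2p)$. By Theorem 2(b), $\Phi_P(K)\ne0$ whenever $K$ has rank two.

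Since $D$ is not a power of two, $\alpha(D)\ge2$. So the coefficient of $s^{2D_1-1}$ vanishes in every $\Phi_P(K)$, and $2D_1-1<2p$. All coefficients of $(s-1)^{2p}$ are nonzero. Hence $P$ omits $(s-1)^{2p}$, and Proposition 1 applies. ∎

## 5. Three inputs and three outputs

Here the certificate is the spectral theorem. Six of the equations force a real matrix to be symmetric.

Choose a basis $S_1,S_2,S_3$ of the real skew-symmetric $3\times3$ matrices with $\operatorname{tr}S_1^2\ne\operatorname{tr}S_2^2$. Put
$$t=s^3,\qquad L=sS_1+s^2S_2,\qquad H=sS_2+s^2S_3,$$
$$P_\varepsilon(s)=\big[\,I-\varepsilon H\quad\ tI+\varepsilon L\,\big].$$
All entries have degree at most three, so $P_\varepsilon$ is a model of type $(3,3,9)$. Case 2 of Theorem A follows from Proposition 1 and the next result.

**Proposition 3.** *For all sufficiently small $\varepsilon>0$, the model $P_\varepsilon$ omits $s^9$.*

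*Proof.* Write $K=\binom{K_0}{K_1}$ with $3\times3$ blocks, and set
$$Y(t)=K_0+tK_1,\qquad Z(t)=K_1\operatorname{adj}Y(t),\qquad f_k(t)=\operatorname{tr}\big(S_kZ(t)\big).$$
The coefficient of $t^2$ in $Z$ is $(\det K_1)I$. Hence $\deg f_k\le1$.

We have $P_\varepsilon K=Y+\varepsilon\big((L+tH)K_1-HY\big)$ and $\operatorname{tr}H=0$. Expanding the determinant gives
$$\Phi_{P_\varepsilon}(K)=\det Y(t)+\varepsilon\big[s(f_1+tf_2)+s^2(f_2+tf_3)\big]+\varepsilon^2R(K,\varepsilon,s),\tag{7}$$
where $R$ is a polynomial in all its arguments.

Suppose the proposition fails. Along a sequence $\varepsilon\to0$, there are then matrices $K^\varepsilon$ with orthonormal columns such that $\Phi_{P_\varepsilon}(K^\varepsilon)\in\mathbb Rs^9$. We may assume $K^\varepsilon\to K$.

Separate the exponents in (7) modulo $3$, divide the two nonzero classes by $\varepsilon$, and pass to the limit. For the limit $K$ we obtain
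$$\det Y(t)=\lambda t^3\ \ (\lambda\in\mathbb R),\qquad f_1+tf_2=0,\qquad f_2+tf_3=0.$$
Thus $f_1=t^2f_3$. Since the degrees are at most one, $f_1=f_2=f_3=0$. Therefore $Z(t)$ is symmetric for every $t$.

*The case $\lambda=0$.* For real $t$, the symmetric matrix $Z(t)$ has rank at most one. Its trace is $\frac d{dt}\det Y=0$. Hence $Z=0$. Since also $Y\operatorname{adj}Y=0$, we get $K\operatorname{adj}Y=0$, and so $\operatorname{adj}Y=0$.

As $Y\ne0$, it has rank one over $\mathbb R(t)$. Write $Y=g(t)x(t)^T$ with polynomial vectors $g$ and $x$. Then $\deg x\le1$, so some nonzero $c\in\mathbb R^3$ is orthogonal to both coefficient vectors of $x$. This gives $Yc=0$, hence $Kc=0$, a contradiction.

*The case $\lambda\ne0$.* Now $K_1$ is invertible. Put $M_0=K_0K_1^{-1}$. The matrix $(M_0+tI)^{-1}=Z/\det Y$ is symmetric, and $\det(M_0+tI)=t^3$. So $M_0$ is real, symmetric and nilpotent, which forces $M_0=0$.

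After changing the bases of the column spaces, we may therefore assume
$$K^\varepsilon=\binom MI,\qquad M=M(\varepsilon)\to0.$$
For these matrices, $\operatorname{adj}(M+tI)=t^2I+t\big((\operatorname{tr}M)I-M\big)+\operatorname{adj}M$. Hence $f_k=a_k+b_kt$, where
$$a_k=\operatorname{tr}(S_k\operatorname{adj}M),\qquad b_k=-\operatorname{tr}(S_kM).$$
At $M=0$ and $\varepsilon=0$, the remainder in (7) is
$$R=-\tfrac12t\operatorname{tr}L^2=-\tfrac12\big(s^5\operatorname{tr}S_1^2+2s^6\operatorname{tr}S_1S_2+s^7\operatorname{tr}S_2^2\big).$$
The coefficients of $s^2,s^4,s^8,s^7,s^5$ in (7) vanish. In that order, they give
$$a_2=o(\varepsilon),\qquad b_1+a_2=o(\varepsilon),\qquad b_3=o(\varepsilon),$$
$$b_2=\tfrac\varepsilon2\operatorname{tr}S_2^2+o(\varepsilon),\qquad b_2+a_3=\tfrac\varepsilon2\operatorname{tr}S_1^2+o(\varepsilon).$$
So all $b_k$ are $O(\varepsilon)$, which means $M-M^T=O(\varepsilon)$. Moreover,
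$$a_3=\tfrac\varepsilon2\big(\operatorname{tr}S_1^2-\operatorname{tr}S_2^2\big)+o(\varepsilon).\tag{8}$$
But $a_3$ is a quadratic form in $M$ that vanishes on symmetric matrices. Hence
$$a_3=O\big(\|M\|\,\|M-M^T\|\big)=o(\varepsilon).$$
This contradicts (8). ∎

## 6. Even numbers of inputs and outputs

We use the classical Casoratian criterion.

**Lemma 4.** *Let $\sigma$ be an automorphism of a field. If $U_1,\dots,U_m$ are linearly independent over the fixed field of $\sigma$, then $\det(\sigma^jU_b)_{0\le j<m,\,1\le b\le m}\ne0$.*

*Proof.* Use induction on $m$, the case $m=1$ being clear. Suppose the determinant vanishes. By the induction hypothesis, there are $c_1,\dots,c_m$ with $c_m=1$ and $\sum_bc_b\sigma^jU_b=0$ for $0\le j<m$. Apply $\sigma$ to equation $j$ and subtract equation $j+1$. This gives
$$\sum_{b<m}(\sigma c_b-c_b)\,\sigma^{j+1}U_b=0\qquad(0\le j\le m-2).$$
By the induction hypothesis, every $c_b$ is fixed by $\sigma$. Equation $0$ now contradicts independence. ∎

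*Proof of Theorem A, case 3.* Identify $\mathbb R^{m+p}$ with the space of complex polynomials of degree less than $(m+p)/2$. Let $\bar u$ denote $u$ with its coefficients conjugated. For $0\le j<m$, put
$$t_j=\big(s+i(2j-m+1)\big)^2,\qquad u^{[j]}=\begin{cases}u&\text{if $j$ is even},\\ \bar u&\text{if $j$ is odd}.\end{cases}$$

For $0\le h<m/2$, the divided difference $u[t_0,t_2,\dots,t_{2h}]$ is a complex polynomial in $s$ that depends linearly on $u$. Let $P(s)$ be the matrix whose $m$ rows send $u$ to the coefficientwise real and imaginary parts of these divided differences.

For real $s$, the conjugate of $u^{[j]}(t_j)$ is $u^{[m-1-j]}(t_{m-1-j})$, because $m$ is even. So if $K$ has columns $u_1,\dots,u_m$, then $\Phi_P(K)$ is a nonzero constant multiple of $G(t_0,\dots,t_{m-1})$, where
$$G(T_0,\dots,T_{m-1})=\frac{\det\big(u_b^{[j]}(T_j)\big)}{\prod_{j<j',\ j\equiv j'\ (\mathrm{mod}\ 2)}(T_{j'}-T_j)}.$$
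This is a polynomial of degree at most $p/2$ in each variable.

The monomial $(T_0\cdots T_{m-1})^{p/2}$ becomes an even polynomial in $s$ of degree $mp$. Every other monomial has degree at most $mp-2$ in $s$. Hence $P$ is a model of type $(m,p,mp)$, and the coefficient of $s^{mp-1}$ vanishes in every $\Phi_P(K)$.

It remains to show that $\Phi_P(K)\ne0$ when $K$ has rank $m$. Substitute $s=i(x+m-1)$, so that $t_j=-(x+2j)^2$. Define an automorphism of $\mathbb C(x)$ by $(\sigma U)(x)=\bar U(x+2)$. Its square is a nontrivial translation, so its fixed field is $\mathbb R$.

With $U_b(x)=u_b(-x^2)$, the numerator of $G$ becomes $\det(\sigma^jU_b)$. This is nonzero by Lemma 4. Thus $P$ omits $(s-1)^{mp}$, and Proposition 1 applies. ∎

*Proof of Corollary B.* The last condition implies the first by [W] and [BB]. The first implies the second and the third.

Suppose the last condition fails. Let $\Omega=\{|z-2|<1/2\}$, which is disjoint from both stability regions. If $n=mp$, then $d(m,p)$ is even. By Berstein's criterion, one of the cases of Theorem A applies.

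If $n>mp$, take the $m\times(m+p)$ matrix whose rows are $(1,s,\dots,s^{m+p-1})$ and its first $m-1$ derivatives. For this model, $\Phi_P(K)$ is the Wronskian of $m$ independent polynomials. It is nonzero and has degree at most $mp<n$. So the model omits $s^n$, and Proposition 1 applies.

In either case, a nonempty open set of systems is not stabilizable in either sense. ∎

## 7. Phase retrieval

As in [BH] and [Ki], we regard signals as polynomials and use a first group of measurements to determine their modulus on a circle or line. Theorem 2 supplies the second group.

*Proof of Theorem C.* Put $D=d-1$. Identify $\mathbb C^d$ with $\mathbb C[s]_{\le D}$. By taking real and imaginary parts, identify this space with $V=(\mathbb R[s]_{\le D})^2$. Let $X$ be given by Theorem 2 with $q=2$. Its componentwise action on $V$ is complex linear.

For a complex linear functional $\ell$, set
$$\omega_\ell(u,v)=\operatorname{Im}\big(\overline{\ell(u)}\,\ell(v)\big).$$
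This form is alternating and real bilinear. If $u=x+y$ and $v=i(x-y)$, then
$$\omega_\ell(u,v)=|\ell(x)|^2-|\ell(y)|^2.$$
If these $u$ and $v$ are linearly dependent over $\mathbb R$, then $x$ and $y$ differ by a unimodular factor. It therefore suffices to find functionals whose forms $\omega_\ell$ have no common zero on orthonormal pairs in the real space $V$.

Choose a set $S\subset\mathbb R$ of $2D+1$ points. Evaluation on $S$ is injective on $\Pi_D$. So there is a subset $T\subset S$ of size $\dim\Pi_D=2D-\alpha(D)$ on which evaluation is still injective. Consider the functionals
$$\ell_\sigma(u)=u(\sigma)\quad(\sigma\in S),\qquad \ell_{\tau,\varepsilon}(u)=u(\tau)+i\varepsilon\,(Xu)(\tau)\quad(\tau\in T).$$
There are $4D+1-\alpha(D)=4d-3-\alpha(d-1)$ of them. Direct expansion gives
$$\omega_{\ell_{\tau,\varepsilon}}(u,v)=\omega_{\ell_\tau}(u,v)+\varepsilon\,W_X(u,v)(\tau)+\varepsilon^2\,\omega_{\ell_\tau}(Xu,Xv).\tag{9}$$

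Suppose that, along a sequence of positive $\varepsilon\to0$, all these forms vanish on some orthonormal pair. Pass to a subsequence along which the pairs converge to $(u,v)$.

The real polynomial $\operatorname{Im}(\bar uv)$ has degree at most $2D$ and vanishes on $S$. It is therefore zero. This says that $u,v\in V$ are linearly dependent over $\mathbb R(s)$.

Along the sequence, the left side of (9) and the first term on its right both vanish. Dividing by $\varepsilon$ and passing to the limit shows that $W_X(u,v)$ vanishes on $T$. By Theorem 2(a) and the choice of $T$, we get $W_X(u,v)=0$. This contradicts Theorem 2(b).

So the functionals define injective measurements for all sufficiently small $\varepsilon>0$. ∎
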